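\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\renewcommand{\H}{\mathcal H}
\renewcommand{\L}{\mathcal L}
\renewcommand{\P}{\mathbf P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\U}{\mathcal U}
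\newcommand{\EE}{\mathcal E}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\bPhi}{\boldsymbol\Phi}
\newcommand{\zz}{\mathsf z}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\uu}{\mathsf u}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{\,{:}#1{:}\,}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\title[Uniform-in-time mean-field limit]{Uniform-in-time mean-field limit of\\ the hyperbolic $O(N)$ linear sigma model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the hyperbolic $O(N)$ linear sigma model on $\T^2$ with an arbitrary mass $m>0$. For initial data in $\H^s$, $\frac12\le s<1$, with a finite fourth moment, we prove that it converges to its mean-field limit at the rate $N^{-\frac12}$, uniformly over all times. The rate is optimal for every choice of data, and the fourth moment cannot be weakened. Under lower moment assumptions we find the optimal exponent. We also prove that the mean-field equation is globally well-posed for $\frac12\le s<1$, and that all its solutions relax exponentially fast to the Gaussian equilibrium. For general data, Liu, Liu, and Oh had obtained convergence without a rate on bounded time intervals for $s>\frac45$, and the rate $N^{-\frac12}$ locally in time under a sixth moment assumption.
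\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model and its mean-field limit}

Fix $m>0$ and set $\L=\dt^2+\dt+m-\Delta$ on $\T^2=(\R/2\pi\Z)^2$. Let $\xi_j$, $j\in\N$, be independent space-time white noises, and let $\Psi_j$ solve $\L\Psi_j=\sqrt2\,\xi_j$ with zero initial data. The hyperbolic $O(N)$ linear sigma model (HLSM$_N$) is the system
\begin{equation}\label{HLS}
\L u_{N,j}=-\frac1N\sum_{k=1}^N\wick{u_{N,k}^2u_{N,j}}+\sqrt2\,\xi_j,\qquad j=1,\dots,N.
\end{equation}
We study how well it is approximated, for large $N$ and at all times, by the mean-field stochastic damped nonlinear wave equation (SdNLW)
\begin{equation}\label{MF}
\L u_j=-\E[u_j^2-\Psi_j^2]\,u_j+\sqrt2\,\xi_j .
\end{equation}

We interpret both equations as in Liu, Liu, and Oh \cite{LLO}. Thus \eqref{HLS} means that $u_{N,j}=\Psi_j+v_{N,j}$ and $\L v_N=-\NN(v_N;\bPsi)$, where $\bPsi$ is the collection of Wick products of the $\Psi_j$ and
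\begin{equation}\label{NN}
\begin{split}
\NN_j(f;\bPsi)=\frac1N\sum_{k=1}^N\Big(&f_k^2f_j+2\Psi_kf_kf_j+f_k^2\Psi_j\\
&+\wick{\Psi_k^2}f_j+2\wick{\Psi_k\Psi_j}f_k+\wick{\Psi_k^2\Psi_j}\Big).
\end{split}
\end{equation}
Likewise, \eqref{MF} means that $u_j=\Psi_j+v_j$ and
\begin{equation}\label{MFv}
\L v_j=-V(\Psi_j+v_j),\qquad V=\E[v_j^2]+2\E[\Psi_jv_j].
\end{equation}
We write $\vec f=(f,\dt f)$ and $\H^s=H^s(\T^2)\times H^{s-1}(\T^2)$.

The parabolic version of this problem was treated by Shen, Smith, Zhu, and Zhu \cite{SSZZ}, whose long-time results require a large mass. Delgadino and Smith \cite{DS} removed this restriction for the convergence of the Gibbs measures. The hyperbolic problem was introduced in \cite{LLO}. Building on the scalar theory \cite{GKO,GKOT}, that paper proves well-posedness of \eqref{HLS} and \eqref{MF}, locally for $\frac12\le s<1$ and globally for $\frac45<s<1$. Its main theorem \cite[Theorem 1.6]{LLO} gives
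\begin{itemize}
\item convergence in probability without a rate on each bounded time interval, for $s>\frac45$ and data in $L^2(\Omega;\H^s)$;
\item the rate $N^{-\frac12}$ locally in time, for $s\ge\frac12$ and data in $L^6(\Omega;\H^s)$.
\end{itemize}
For Gibbsian data it gives the rate $N^{-\frac12}$ on each bounded interval. Since then, Czernik, Liu, and Liu \cite{CLL} have combined the large $N$ limit with the small-inertia limit, again on bounded intervals and for $s>\frac45$. Czernik \cite{Cz} has shown, for $m=1$, that the Gaussian measure is the only invariant law of the mean-field equation with stationary Wick ordering, within a natural class. These works contain neither convergence to equilibrium for \eqref{MF} nor an estimate that is uniform in time.

\subsection{Large $N$ limit for all times}

Throughout the paper we assume the following.
\begin{itemize}
\item[(H)] $\frac12\le s<1$. The data $\vec u_j(0)$, $j\in\N$, of \eqref{MF} are independent, identically distributed, independent of the noises, and $\zeta_j=\|\vec u_j(0)\|_{\H^s}\in L^2(\Omega)$.
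\end{itemize}
No independence is required of the data of \eqref{HLS}. We begin with the limiting equation.

\begin{theorem}\label{THM:MF}
Let $m>0$ and assume \textup{(H)}. Then \eqref{MFv} has a unique solution with $\vec v_j\in L^2(\Omega;C([0,T];\H^s))$ for all $T>0$. There are $c=c(m)>0$, $C>0$, and identically distributed $\xi_j$-measurable random variables $G_j$ with moments of all orders, such that almost surely
\begin{equation}\label{decay}
\|\vec v_j(t)\|_{\H^s}\le e^{-ct}(C\zeta_j+G_j)\qquad\text{for all }t\ge0.
\end{equation}
\end{theorem}

In particular, the law of $\vec u_j(t)$ converges exponentially fast, in the Wasserstein-2 distance on $\H^{-\eps}$, to $\mu_1\otimes\mu_0$. Here $\mu_1$ is the Gaussian free field with covariance $(m-\Delta)^{-1}$ and $\mu_0$ is white noise. This addresses the question on long-time behavior raised in \cite[Remark 1.10]{LLO}.

For an $N$-tuple $f$ in a Banach space $B$ and a fixed index $j\le N$, set
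\[
\|f\|_{\A_NB}^2=\frac1N\sum_{k=1}^N\|f_k\|_B^2,\qquad
\|f\|_{\A_N^jB}^2=\|f_j\|_B^2+\|f\|_{\A_NB}^2,\qquad
\tn{\vec f\,}_t=\|\vec f\,\|_{\A_N^jC([t,t+1];\H^s)} .
\]
The last norm controls both quantities estimated in \cite{LLO}. We take it to be $+\infty$ if $f$ ceases to exist by time $t+1$. We write $X_N=O_p(r_N)$ if $\lim_{L\to\infty}\limsup_{N\to\infty}\PP(|X_N|>Lr_N)=0$. Our main result is the following.

\begin{theorem}\label{THM:main}
Let $m>0$, assume \textup{(H)}, and fix $j\in\N$. Set $\eps_N=\|\vec u_N(0)-\vec u(0)\|_{\A_N^j\H^s}$. There is $c=c(m,s)>0$ such that the following holds.

\smallskip\noindent
\textup{(i)} Suppose that $\zeta_1\in L^p(\Omega)$ for some $2<p\le4$ and that $\eps_N=O_p(r_N)$, where $r_N=N^{\frac2p-1}$. Then for each $\delta>0$ there are $L$ and $N_0$ such that, for all $N\ge N_0$,
\begin{equation}\label{main1}
\sup_{t\ge0}\ \PP\Big(\tn{\vec u_N-\vec u}_t>Lr_N\Big)<\delta .
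\end{equation}
Moreover, on an event of probability at least $1-\delta$, the solution $u_N$ is global and
\begin{equation}\label{main2}
\tn{\vec u_N-\vec u}_t\le L\Big(r_Ne^{-ct}+N^{-\frac12}\log^{\frac32}(2+t)\Big)\qquad\text{for all }t\ge0 .
\end{equation}

\noindent
\textup{(ii)} Suppose only that $\eps_N\to0$ in probability. Then \eqref{main1} and \eqref{main2} hold for some sequence $r_N\to0$.
\end{theorem}

For $p=4$ the rate is $r_N=N^{-\frac12}$. The next theorem shows that neither the rate nor the moment assumption can be improved.

\begin{theorem}\label{THM:opt}
Let $m>0$ and $t\ge0$, and assume \textup{(H)}. Let the data of \eqref{HLS} be arbitrary $\H^s$-valued random variables.

\smallskip\noindent
\textup{(i)} We have
$\displaystyle\lim_{\ell\to0}\limsup_{N\to\infty}\PP\big(\tn{\vec u_N-\vec u}_t\le\ell N^{-\frac12}\big)=0$.

\smallskip\noindent
\textup{(ii)} Let $\vec u_k(0)=(\eta_k,0)$, where the $\eta_k$ are constant in space. If $\E[\eta_1^4]=\infty$, then $N^{\frac12}\tn{\vec u_N-\vec u}_t\to\infty$ in probability. If $\PP(|\eta_1|>\lambda)=\lambda^{-q}$ for $\lambda\ge1$, where $2<q<4$, then \textup{(i)} holds with $N^{\frac2q-1}$ in place of $N^{-\frac12}$.
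\end{theorem}

The data in the last example belong to $L^p(\Omega)$ for all $p<q$. Hence the exponent in Theorem~\ref{THM:main}\,(i) is sharp for each $p$. Table \ref{TAB} compares the results.

\begin{table}[h]
\begin{tabular}{|c||c|c|c|}
\hline
&\cite[Theorem 1.6\,(i)]{LLO}&\cite[Theorem 1.6\,(ii)]{LLO}&Theorem \ref{THM:main}\\
\hline
time&bounded intervals&local&uniform on $\R_+$\\
\hline
regularity&$s>4/5$&$s\ge1/2$&$s\ge1/2$\\
\hline
moments&$L^2$&$L^6$&$L^2$, \ $L^p$, \ $L^4$\\
\hline
rate&none&$N^{-1/2}$&$o(1)$, \ $N^{2/p-1}$, \ $N^{-1/2}$\\
\hline
\end{tabular}
\medskip
\caption{Convergence results for general initial data.}\label{TAB}
\end{table}

The proof has to overcome three difficulties.
\begin{itemize}
\item The energy of $v_j$ is infinite, and the $I$-method used in \cite{GKOT,LLO} gives bounds that grow rapidly in time. We use instead a free energy built from the second moments of a frequency truncation of $u_j$. A rescaling in time absorbs the time dependence of the renormalization. A virial identity then produces long time intervals on which $V$ is small.
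\item The linearization of \eqref{MFv} at $v_j=0$ contains the term $2\E[\Psi_jv_j]\Psi_j$, which is not perturbative when $m$ is small. We reduce it to a Volterra equation, whose stability follows for every $m>0$ from the fluctuation-dissipation relation.
\item For fixed $N$, the empirical averages in \eqref{NN} are occasionally large, and no uniform-in-time bound is available for \eqref{HLS} with general data. We construct a stationary process $\pi_N$ of size $N^{-\frac12}$ from the Gibbs dynamics. The maximal ergodic theorem shows that it is linearly stable in spite of these excursions. We then prove that $u_N-u-\pi_N$ is of size $r_Ne^{-ct}$ (Proposition \ref{PROP:main}).
\end{itemize}

Several ingredients have precedents. A relative free energy and a linear response condition were used by Lewin and Sabin \cite{LS1,LS2} for the Hartree equation with infinitely many particles; see \cite{CdS} for the formulation with random fields. For finite-dimensional particles, uniform propagation of chaos was derived from convexity of the energy by Chen, Lin, Ren, and Wang \cite{CLRW}, and from linear stability by Delarue and Tse \cite{DT}. The sign in our virial identity is the dynamical counterpart of the positivity behind the uniqueness result of \cite{Cz}. The splitting of the data into high and low frequencies goes back to Bourgain \cite{Bo}. Passing from a negative Lyapunov exponent to nonlinear stability is standard in the theory of synchronization by noise \cite{FGS,GT}.

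\subsection{Invariant Gibbs dynamics}

Let $\vec\phi_j$ be independent with law $\mu_1\otimes\mu_0$, and independent of the noises and of the data in (H). Let $\Phi_j$ be the stationary solution of $\L\Phi_j=\sqrt2\,\xi_j$ with data $\vec\phi_j$. Define $\NN(f;\bPhi)$ as in \eqref{NN}, and set
\[
d\rho_N=Z_N^{-1}e^{-R_N}d\mu_1^{\otimes N},\qquad R_N(u)=\frac1{4N}\sum_{k,l=1}^N\int_{\T^2}\wick{u_k^2u_l^2}dx .
\]
We use the following facts from \cite[Theorem 1.9]{LLO}. On a suitable probability space there are $v^{(0)}_{N,k}$ with $\|v^{(0)}_{N,k}\|_{L^2_\omega H^1}\les N^{-\frac12}$, uniformly in $k$, such that
\begin{equation}\label{Gibbs}
\L v^{G}=-\NN(v^G;\bPhi),\qquad \vec v^{\,G}(0)=(v_N^{(0)},0),
\end{equation}
has a global solution, which is continuous in $\H^\sigma$ for all $\sigma<1$. Moreover, $\vec\Phi(t)+\vec v^{\,G}(t)$ has law $\rho_N\otimes\mu_0^{\otimes N}$ for every $t\ge0$.

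In \cite{LLO}, $v^G$ is shown to be $O_p(N^{-\frac12})$ on bounded intervals. We obtain a bound in mean square for all times.

\begin{theorem}\label{THM:Gibbs}
For $m>0$ and $\frac12\le s<1$, we have $\sup_{t\ge0}\E\big[\tn{\vec v^{\,G}}_t^2\big]\les N^{-1}$.
\end{theorem}

\begin{remark}
Our results cover the whole range of $s$ in which \cite{LLO} constructs local solutions. We do not treat $s<\frac12$. For $s\le\frac45$, we obtain global existence for \eqref{HLS} with probability tending to $1$, rather than almost surely for each $N$. We use the damping, the positivity of $m$, and the independence of $\vec u_j(0)$ from the noises. The last assumption is not stated in \cite{LLO}.
\end{remark}

\section{Notations and preliminary lemmas}

\subsection{Notations}
The torus carries its normalized measure. Let $\P_M$ be the projection onto frequencies $|n|\le M$, and let $\P_M^\perp=1-\P_M$. We set
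\[
\Lambda=(m-\Delta)^{\frac12},\qquad \lambda_n=(m+|n|^2)^{\frac12},\qquad \alpha_M=\sum_{|n|\le M}\lambda_n^{-2},
\]
and $\|f\|_{H^\sigma}=\|\Lambda^\sigma f\|_{L^2}$. The solution of $\L f=F$ with data $\vec f_0$ is $S(t)\vec f_0+\I F$, where $\I F(t)=\int_0^tD(t-t')F(t')\,dt'$. Implicit constants may depend on $m$, $s$, and the law of the data in (H), but never on $N$ or $t$.

\subsection{Deterministic estimates}

In the variables $(\Lambda f,\dt f)$, the free evolution at frequency $n$ is $e^{tA_n}$, where $A_n=\big(\begin{smallmatrix}0&\lambda_n\\-\lambda_n&-1\end{smallmatrix}\big)$. There is $c_0=c_0(m)\in(0,\frac12)$ such that $\|e^{tA_n}\|\les e^{-c_0t}$ uniformly in $n$. Hence, for all $\sigma\in\R$ and $t'\le t$,
\begin{equation}\label{energy}
\|\vec f(t)\|_{\H^\sigma}\les e^{-c_0(t-t')}\|\vec f(t')\|_{\H^\sigma}+\int_{t'}^te^{-c_0(t-\tau)}\|\L f(\tau)\|_{H^{\sigma-1}}\,d\tau .
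\end{equation}
We also use the Strichartz estimate (see \cite[Section 3]{GKO}; the damping and the mass can be treated as forcing terms)
\begin{equation}\label{Str}
\|f\|_{L^6([t,t+1]\times\T^2)}\les\|\vec f(t)\|_{\H^{1/2}}+\|\L f\|_{L^1([t,t+1];H^{-1/2})},
\end{equation}
the embeddings $H^{\frac13}\subset L^3$, $H^{\frac12}\subset L^4$, $H^{\frac23}\subset L^6$, and the standard product rule
\begin{equation}\label{prod1}
\|fg\|_{H^{\sigma+\sigma'-1}}\les\|f\|_{H^\sigma}\|g\|_{H^{\sigma'}},\qquad \sigma,\sigma'<1,\quad\sigma+\sigma'>0 .
\end{equation}
Given $\frac12\le s<1$, we fix $\eps>0$ so small that
\begin{equation}\label{prod2}
\|f_1f_2f_3\|_{H^{s-1}}\les\prod_{i=1}^3\|f_i\|_{H^s},\qquad
\|Zf_1\cdots f_l\|_{H^{s-1}}\les\|Z\|_{W^{-\eps,\infty}}\prod_{i=1}^l\|f_i\|_{H^s}
\end{equation}
for $l=0,1,2$; see the proof of \cite[Proposition 3.1]{LLO}.

Both $\L v_N=-\NN(v_N;\bPsi)$ and \eqref{MFv} have unique local solutions. These continue as long as $\|\vec v_N(t)\|_{\A_N\H^s}$ and $\|\vec v_j(t)\|_{L^2_\omega\H^s}$, respectively, stay bounded \cite[Propositions 3.1 and 4.1, Remarks 3.2 and 4.2]{LLO}.

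\subsection{Stochastic convolutions}

We drop the index $j$ when only one component is involved. The covariance of $(\Lambda\Psi,\dt\Psi)(t)$ at frequency $n$ is $1-e^{tA_n}e^{tA_n^*}$. The matrix $Q_n=1-\frac1{2\lambda_n}\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)$ satisfies $A_nQ_n+Q_nA_n^*=-Q_n$, so $e^{tA_n}Q_ne^{tA_n^*}=e^{-t}Q_n$. Therefore
\begin{equation}\label{cov}
1-e^{tA_n}e^{tA_n^*}=\theta(t)+O\big(e^{-2c_0t}\lambda_n^{-1}\big),\qquad\text{where }\theta(t)=1-e^{-t}.
\end{equation}
The Fourier coefficients of $\Psi(t)$ and $\Phi(t)$ are orthogonal, with variances $\les\jb n^{-2}$. Those of $\Phi(t)-\Psi(t)=S(t)\vec\phi$ are orthogonal, with variances $\les e^{-2c_0t}\jb n^{-2}$.

\begin{lemma}\label{LEM:mult}
Let $0<a<b<1$. Let $X$ be a random distribution whose Fourier coefficients are orthogonal and satisfy $\E|\widehat X(k)|^2\le\jb k^{-2+2a}$. Then, for deterministic $q$ and arbitrary random $f$,
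\[
\|qX\|_{L^2_\omega H^{-b}}\les\|q\|_{H^{a-b}},\qquad\|\E[Xf]\|_{H^{b-a}}\les\|f\|_{L^2_\omega H^b}.
\]
\end{lemma}

\begin{proof}
By orthogonality,
\[
\E\|qX\|_{H^{-b}}^2\les\sum_l|\widehat q(l)|^2\sum_k\jb k^{-2+2a}\jb{k+l}^{-2b},
\]
and the inner sum is $\les\jb l^{2a-2b}$. The second estimate is dual to the first.
\end{proof}

These products are limits of frequency-truncated products. They therefore agree with those in \eqref{prod2} and in \cite{LLO} whenever both are defined.

The Wick products in $\bPsi$ and $\bPhi$ are continuous in time with values in $W^{-\eps,\infty}$. They are the limits of their frequency truncations in every $L^q(\Omega)$ \cite[Lemma 2.5]{LLO}. We set
\[
\overline\Psi=\frac1N\sum_{k=1}^N\wick{\Psi_k^2},\qquad\NN^0_l(\bPsi)=\NN_l(0;\bPsi)=\frac1N\sum_{k=1}^N\wick{\Psi_k^2\Psi_l},
\]
and similarly for $\Phi$.

\begin{lemma}\label{LEM:Wick}
Let $\eps>0$ and $q\ge2$. Measure norms at time $t$ in $L^q(\Omega;W^{-\eps,\infty})$.
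\begin{itemize}
\item[(i)] Each Wick product in $\bPsi$ or $\bPhi$ has norm $\les q^{\frac32}$. Corresponding products in $\bPsi$ and $\bPhi$ differ by $\les q^{\frac32}e^{-c_0t}$.
\item[(ii)] The same bounds hold, with an extra factor $N^{-\frac12}$, for $\overline\Psi$, $\overline\Phi$, $\NN^0_l(\bPsi)$, $\NN^0_l(\bPhi)$ and the corresponding differences.
\end{itemize}
\end{lemma}

\begin{proof}
A Wick product is the projection of the product onto the top Wiener chaos, so it is multilinear in its factors. Each of the differences is thus a sum of Wick products containing a factor $\Phi_k-\Psi_k$. Wick's formula shows that each object $Z$ in (i) is spatially homogeneous and satisfies $\E|\widehat Z(n)|^2\les A^2\jb n^{-2}\log^2(2+|n|)$, where $A=1$ or $A=e^{-c_0t}$. The summands in (ii) are orthogonal for different $k$, which replaces $A$ by $AN^{-\frac12}$. The embedding $W^{-\eps/2,r}\subset W^{-\eps,\infty}$ for large $r$ and the Wiener chaos estimate \cite[Theorem I.22]{Simon} complete the proof.
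\end{proof}

\section{Long-time behavior of the mean-field SdNLW}

In this section we prove Theorem \ref{THM:MF}. Until its last step, we regard the data as elements of $L^2(\Omega;\H^{1/2})$. Let $v$ be the maximal solution of \eqref{MFv} at this regularity, with lifespan $[0,T_{\max})$, and let $u=\Psi+v$.

\subsection{The equation with a given potential}

By \eqref{prod1} and Lemma \ref{LEM:mult}, $V$ is continuous in time with values in $L^2$. For every $0<\sigma<1$,
\begin{equation}\label{Vbd}
\|Vf\|_{H^{\sigma-1}}\les\|V\|_{L^2}\|f\|_{H^\sigma},\qquad\|V\Psi\|_{L^2_\omega H^{\sigma-1}}\les\|V\|_{L^2}.
\end{equation}
Since $V$ is deterministic, we can write $v=h+w$, where
\[
(\L+V)h=0,\quad\vec h(0)=\vec u(0),\qquad\qquad(\L+V)w=-V\Psi,\quad\vec w(0)=0 .
\]
Here $h$ depends only on the data, and $y=\Psi+w$ is a centered Gaussian process that depends only on the noise. In particular, $v$ is adapted.

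\begin{lemma}\label{LEM:lin}
Let $T<T_{\max}$.
\begin{itemize}
\item[(i)] For each $\sigma<1$, the pairs associated with $w$ and $v-S(t)\vec u(0)$ belong to $C([0,T];L^2_\omega\H^\sigma)$.
\item[(ii)] Let $\psi$ be smooth with $\vec\psi(0)=0$. Set $k=2^{-\frac12}\ind_{[0,T]}(\L+V)\psi$ and $\mathfrak g=\jb{\xi,k}_{t,x}$. Then $\E[\mathfrak g\,y]=\psi$ on $[0,T]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $w$, use \eqref{energy} and \eqref{Vbd}. By \eqref{Str} and \eqref{Vbd}, we have $v\in L^2_\omega L^6_{t,x}$. Also $\E[\Psi v]\in L^\infty_tH^{1/3}$ by Lemma \ref{LEM:mult}. Hence $V\in L^3_{t,x}$ and $Vv\in L^2_\omega L^2_{t,x}$. Now apply \eqref{energy} to $\I(Vv+V\Psi)$.

(ii) We have $\E[\mathfrak g\Psi]=\sqrt2\,\I k$. Thus both $\E[\mathfrak g\,y]$ and $\psi$ solve $(\L+V)f=\sqrt2\,k$ with zero data.
\end{proof}

\subsection{Free energy and a virial identity}

Fix $t_0\in(0,T_{\max})$. The constants in this subsection may depend on $t_0$ and on the solution on $[0,t_0]$.

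\begin{proposition}\label{PROP:free}
There are arbitrarily large dyadic numbers $M$ such that $T_{\max}>M^4$ and
\[
\sup_{t_0\le t\le M^4}\|\vec v(t)\|_{L^2_\omega\H^{1/2}}+\int_{t_0}^{M^4}\|V(t)\|_{L^2}^2\,dt\les M^2,
\]
with a constant independent of $M$.
\end{proposition}

\begin{proof}
\noindent$\bullet$ \textbf{Step 1: Decomposition.} For dyadic $M$, set
\[
\EE=\EE_M=\|\P_M\vec u(0)\|_{L^2_\omega\H^1}^2+M^2\|\P_M^\perp\vec u(0)\|_{L^2_\omega\H^0}^2+M^{\frac12}.
\]
Since $\vec u(0)\in L^2_\omega\H^{1/2}$, the sum of $\EE_M/M$ over dyadic $M$ converges, whereas the sum of $1/\log M$ diverges. We may therefore restrict $M$ to a sequence along which
\begin{equation}\label{pigeon}
M^{-1}\EE_M\log M\longrightarrow0 .
\end{equation}

Let $z=S(t)\P_M^\perp\vec u(0)$ and $\zz=(\E[z^2])^{\frac12}$. By \eqref{energy}, \eqref{Str}, and Minkowski's inequality,
\begin{equation}\label{zbd}
\|\zz\|_{L^2(\R_+\times\T^2)}^2\les M^{-2}\EE,\qquad\|\zz(t)\|_{L^4}\les e^{-c_0t},\qquad\|\zz\|_{L^6(\R_+\times\T^2)}\les1 .
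\end{equation}
Set $\ZZ(t)=1+\|\zz(t)\|_{L^6}$, so that $\int_t^{t+1}\ZZ^6\les1$.

Let $R=M^{60}$ and $\P=\P_R$. Let $E_R$ be the range of $\P$ in the real space $L^2(\T^2)$. Define
\[
r=v-z,\qquad\Theta(t)=\|\vec r(t)\|_{L^2_\omega\H^{5/6}},\qquad\uu=\P(\Psi+r).
\]
Then $u=\uu+z+\P^\perp\Psi+\P^\perp r$. By Lemma \ref{LEM:lin}\,(i), $\Theta$ is continuous and $\Theta(t_0)\les M^{\frac13}$.

With $\theta$ as in \eqref{cov}, we rescale for $t\ge t_0$:
\[
U=\theta^{-\frac12}\uu,\qquad W=\E[U^2]-\alpha_R,\qquad\gamma=\frac1\theta,\qquad\beta=\frac{\dot\theta}{2\theta}.
\]
Since $z$ is independent of $\Psi$, we have $V=\theta W+g$, where $g=b+g_0+g_1$ and
\begin{align*}
b&=\theta\alpha_R-\E[(\P\Psi)^2],\qquad\qquad g_0=2\E[\uu z]+\zz^2,\\
g_1&=\E\big[\P^\perp r\,(r+\P r+2z)\big]+2\E[\Psi\,\P^\perp r]+2\E[\P^\perp\Psi\,\P r].
\end{align*}
By \eqref{cov}, $b$ is constant in space and $|b|\les e^{-2c_0t}$.

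The function $a=\theta^{\frac12}$ satisfies $1+2\dot a/a=\gamma$ and $(\ddot a+\dot a)/a=-\beta^2$. Hence the equation $\L\uu=-\P(Vu)+\sqrt2\,\P\xi$ becomes
\begin{equation}\label{Ueq}
\dt^2U+\gamma\,\dt U+\Lambda^2U+\theta\,\P(WU)=F+\sqrt{2\gamma}\,\P\xi,
\end{equation}
where
\[
F=\P\big[(\beta^2-g)U-\theta^{-\frac12}V(z+\P^\perp\Psi+\P^\perp r)\big].
\]
Apart from $F$, this is a finite-dimensional Langevin equation at unit temperature.

\medskip
\noindent$\bullet$ \textbf{Step 2: Free energy.} Let $Y=(\Lambda U,\dt U)\in E_R\times E_R$ and $\Gamma=\E[Y\otimes Y]$. Let $\Pi$ be the projection onto the second component. As long as $\Gamma>0$, set
\[
\Ent(\Gamma)=\tfrac12\tr(\Gamma-1-\log\Gamma),\qquad\F=\theta^{-1}\Ent(\Gamma)+\tfrac14\|W\|_{L^2}^2,
\]
\[
\J=\tr\big[\Pi(\Gamma-2+\Gamma^{-1})\big]=\E\|\Pi(1-\Gamma^{-1})Y\|^2 .
\]
It\^o's formula and \eqref{Ueq} give
\[
\dot\Gamma=A\Gamma+\Gamma A^*+2\gamma\Pi+\E\big[(0,F)\otimes Y+Y\otimes(0,F)\big],\qquad
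A=\begin{pmatrix}0&\Lambda\\-\Lambda-\theta\P W\Lambda^{-1}&-\gamma\end{pmatrix}.
\]
Since $\dt W=2\E[U\dt U]$, it follows that
\begin{align*}
\frac d{dt}\Ent(\Gamma)&=\tr[A(\Gamma-1)]+\gamma\tr[\Pi(1-\Gamma^{-1})]+\E\big\langle(1-\Gamma^{-1})Y,(0,F)\big\rangle\\
&\le-\gamma\J-\frac\theta4\frac d{dt}\|W\|_{L^2}^2+\J^{\frac12}\|F\|_{L^2_{\omega,x}} .
\end{align*}
We have $\dot\theta\ge0$ and $1\le\gamma\le\theta(t_0)^{-1}$. Therefore
\begin{equation}\label{Fineq}
\F(t)+\frac12\int_{t_0}^t\J\,dt'\le\F(t_0)+C\int_{t_0}^t\|F\|_{L^2_{\omega,x}}^2\,dt' .
\end{equation}

\medskip
\noindent$\bullet$ \textbf{Step 3: Initial value.} We claim that $\Gamma(t_0)>0$ and
\begin{equation}\label{Finit}
\F(t_0)\les\EE .
\end{equation}
In this step we work at time $t_0$ and set $\vartheta=10^{-3}$. For a process $f$, let $Y_f$ and $\Gamma_f$ be defined as $Y$ and $\Gamma$, with $\P f$ in place of $\uu$. By independence, $\Gamma=\Gamma_y+\Gamma_{h-z}$. We have $h-z=r-w$, so Lemma \ref{LEM:lin}\,(i) gives
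\[
\tr\Gamma_{h-z}\les\EE+R^{2\vartheta},\qquad\E\|Y_w\|^2\les R^{2\vartheta}.
\]
By \eqref{cov}, $\|\Gamma_\Psi\|\les1$ and $\|\Gamma_\Psi-1\|_{HS}^2\les\log R$. Also,
\[
\|\E[Y_\Psi\otimes Y_w]\|_{HS}^2\le\|\Gamma_\Psi\|\,\E\|Y_w\|^2 .
\]
Since $y=\Psi+w$, we obtain $\|\Gamma_y-1\|_{HS}^2\les R^{4\vartheta}$.

Next, we bound $\Gamma_y$ from below. Given $e\in E_R\times E_R$, let $\psi$ be the $E_R$-valued cubic polynomial in $t$ with $\vec\psi(0)=0$ and $Y_\psi(t_0)=e$. Bernstein's inequality gives $\|(\L+V)\psi\|_{L^2([0,t_0]\times\T^2)}\les R^2\|e\|$. By Lemma \ref{LEM:lin}\,(ii),
\[
\|e\|^2=\E[\mathfrak g\,\jb{Y_y,e}]\les R^2\|e\|\,\jb{\Gamma_ye,e}^{\frac12}.
\]
Thus $\Gamma_y\gtrsim R^{-4}$.

For $x\gtrsim R^{-4}$ we have $x-1-\log x\les(x-1)^2\log R$. Together with the monotonicity of $\log\det$, this yields
\[
\Ent(\Gamma)\le\Ent(\Gamma_y)+\tfrac12\tr\Gamma_{h-z}\les R^{4\vartheta}\log R+\EE\les\EE .
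\]
Finally, $\theta W=\E[(\P r)^2]+2\E[\P\Psi\,\P r]-b$ is bounded in $L^2$ uniformly in $M$, because $r$ is bounded in $L^2_\omega H^{1/2}$. This proves \eqref{Finit}.

\medskip
\noindent$\bullet$ \textbf{Step 4: Bootstrap.} Let $K\ge1$, to be chosen independently of $M$. Suppose that, on an interval $[t_0,T]$ with $T\le M^4$ and $T<T_{\max}$,
\begin{equation}\label{boot}
\Gamma>0,\qquad\F\le K\EE,\qquad\Theta\le M^2 .
\end{equation}
The implicit constants below do not depend on $K$. By \eqref{pigeon}, $\kappa=KM^{-1}\EE\log M$ tends to $0$, and we assume that $\kappa\le1$.

Since $x-1-\log x\ge\frac x2-1$, we have $\|\Gamma\|\le2+4\F$. Consequently,
\begin{equation}\label{Ubd}
\begin{split}
\|\E[U^2]\|_{L^\infty}+\|W\|_{L^\infty}&\les\|\Gamma\|\alpha_R+\alpha_R\les\kappa M,\\
\|U\|_{L^2_{\omega,x}}^2&\le\alpha_R+\|W\|_{L^2}\les\log M+(K\EE)^{\frac12}.
\end{split}
\end{equation}
Sobolev's inequality gives $\|\P^\perp r\|_{L^2_\omega L^6}\les R^{-\frac16}\Theta\le M^{-8}$. Lemma \ref{LEM:mult} gives
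\[
\|\E[\Psi\,\P^\perp r]\|_{H^{1/3}}\les R^{-\frac13}\Theta,\qquad\|\E[\P^\perp\Psi\,\P r]\|_{H^{1/3}}\les R^{-\frac12}\Theta,
\]
where the second estimate uses $a=\frac12$ and $b=\frac56$ in that lemma. Hence
\begin{equation}\label{gbd}
|g_0|\les(\kappa M)^{\frac12}\zz+\zz^2,\qquad\|g_1\|_{L^3}\les M^{-6}\ZZ,\qquad\|V\|_{L^3}\les M\ZZ^2 .
\end{equation}

We now estimate $\int_{t_0}^T\|F\|_{L^2_{\omega,x}}^2\,dt$, grouping the terms as follows.

(a) The functions $\beta^2$ and $b$ decay exponentially. By \eqref{zbd} and \eqref{Ubd}, the terms $(\beta^2-b)U$ and $bz$ contribute $\les\log M+(K\EE)^{\frac12}$.

(b) By \eqref{Ubd} and \eqref{gbd}, we have pointwise
\[
\E|g_0U|^2+\E|(\theta W+g_0)z|^2\les(\kappa M)^2\zz^2+\zz^6 .
\]
By \eqref{zbd}, these terms contribute $\les\kappa^2\EE+1$.

(c) By \eqref{gbd} and H\"older's inequality, the terms $g_1U$, $g_1z$, and $V\P^\perp r$ have $L^2_{\omega,x}$-norm $\les M^{-5}\ZZ^2$. Since $T\le M^4$, they contribute $\les1$.

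(d) It remains to treat $\P(V\P^\perp\Psi)$. For deterministic $q$, orthogonality gives
\[
\|\P(q\,\P^\perp\Psi)\|_{L^2_{\omega,x}}^2\les\sum_l|\widehat q(l)|^2\sum_{|k|>R,\ |k+l|\le R}|k|^{-2}\les\sum_l|\widehat q(l)|^2\min\Big(1,\frac{|l|}R\Big).
\]
By \eqref{prod1} and Lemma \ref{LEM:mult}, the function $V-\zz^2=\E[r(r+2z)]+2\E[\Psi r]$ has $H^{\frac13}$-norm $\les M^4$. Applying the last estimate separately to $\zz^2$ and $V-\zz^2$, we get
\[
\|\P(V\P^\perp\Psi)\|_{L^2_{\omega,x}}\les e^{-2c_0t}+R^{-\frac13}M^4 .
\]
This term therefore contributes $\les1$.

Recall that $\EE\ge M^{\frac12}$ and $\kappa\to0$. For fixed $K$ and large $M$, we conclude that
\begin{equation}\label{Fbd}
\int_{t_0}^T\|F\|_{L^2_{\omega,x}}^2\,dt\le\EE .
\end{equation}
By \eqref{Fineq} and \eqref{Finit}, there is $C_1\ge1$, independent of $K$, such that
\begin{equation}\label{Jbd}
\F(t)+\frac12\int_{t_0}^t\J\,dt'\le C_1\EE\qquad\text{for }t_0\le t\le T.
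\end{equation}
We choose $K=2C_1$.

Next, $\L r=-V(\uu+z+\P^\perp\Psi+\P^\perp r)$. By \eqref{Ubd}, \eqref{gbd}, and Lemma \ref{LEM:mult}, the right-hand side has $L^2_\omega H^{-\frac16}$-norm $\les M^{\frac32}\ZZ^3$. Hence \eqref{energy} gives $\Theta\les M^{\frac32}$.

For large $M$, both bounds in \eqref{boot} have been strictly improved. The bound on $\Ent(\Gamma)$ also keeps the eigenvalues of $\Gamma$ away from $0$. By continuity and the continuation criterion, $T_{\max}>M^4$ and \eqref{boot} holds on $[t_0,M^4]$. This gives the stated bound on $\vec v=\vec z+\vec r$.

\medskip
\noindent$\bullet$ \textbf{Step 5: Virial identity.} Set
\[
q_1=\E[U\,\Lambda^{-2}\dt U],\qquad q_2=\E[\dt U\,\Lambda^{-2}\dt U]-\alpha_R .
\]
By \eqref{Ueq},
\[
\dt q_1=q_2-W-\theta\,\E[U\Lambda^{-2}\P(WU)]-\gamma q_1+\E[U\Lambda^{-2}F].
\]
Pairing with $W$, we obtain
\begin{equation}\label{virial}
\begin{split}
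\|W\|_{L^2}^2+\theta\,\E\|\Lambda^{-1}\P(WU)\|_{L^2}^2=&-\frac d{dt}\jb{W,q_1}+\jb{\dt W,q_1}\\
&+\big\langle W,\,q_2-\gamma q_1+\E[U\Lambda^{-2}F]\big\rangle .
\end{split}
\end{equation}

Each of $\frac12\dt W$, $q_1$, and $q_2$ has the form
\[
\sum_{|k|,|l|\le R}\mathsf a(k)\mathsf b(l)X(k,l)e^{i(k-l)\cdot x},
\]
where $X$ is a block of $\Pi(\Gamma-1)$. The pairs $(\mathsf a(k),\mathsf b(l))$ are $(1,\lambda_l^{-1})$, $(\lambda_k^{-2},\lambda_l^{-1})$, and $(1,\lambda_l^{-2})$, respectively. By the Cauchy-Schwarz inequality, the square of the $L^2$-norm of such a sum is $\les\alpha_R\|X\|_{HS}^2$. Moreover,
\[
\|\Pi(\Gamma-1)\|_{HS}^2\le\|\Gamma\|\tr\big[\Pi(\Gamma-1)^2\Gamma^{-1}\big]=\|\Gamma\|\,\J .
\]
Thus \eqref{Ubd} gives
\[
\|\dt W\|_{L^2}^2+\|q_1\|_{L^2}^2+\|q_2\|_{L^2}^2\les M\J,\qquad\|\E[U\Lambda^{-2}F]\|_{L^2}^2\les M\|F\|_{L^2_{\omega,x}}^2 .
\]
Also $\|q_1\|_{L^\infty}\les\|\Gamma\|\alpha_R^{1/2}\les M$, so $|\jb{W,q_1}|\les M^2$.

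We integrate \eqref{virial} in time and use Young's inequality, \eqref{Fbd}, and \eqref{Jbd}. The result is
\[
\int_{t_0}^{M^4}\|W\|_{L^2}^2\,dt\les M^2+M\EE\les M^2 .
\]
By \eqref{zbd} and \eqref{gbd}, $\int_{t_0}^{M^4}\|g\|_{L^2}^2\,dt\les1$. Since $V=\theta W+g$, the proposition follows.
\end{proof}

\subsection{Linear stability of the equilibrium}

Let $d_k(t)$ be the symbol of $D(t)$, and let $\mathsf c_k(t)=\E\big[\widehat\Phi(t,k)\overline{\widehat\Phi(0,k)}\big]$. For deterministic $q$,
\begin{equation}\label{Kdef}
2\,\E\big[\Phi(t)\,D(t-t')(q\,\Phi(t'))\big]=\mathsf K(t-t')q,
\end{equation}
where $\mathsf K(t)$ is the Fourier multiplier with symbol $\mathsf K_n(t)=2\sum_kd_{n-k}(t)\mathsf c_k(t)$.

\begin{lemma}\label{LEM:Volterra}
There are $c_1\in(0,c_0)$ and $C>0$, depending only on $m$, with the following property. If $q,q_0\in C([0,T];L^2)$ satisfy
\[
q(t)+\int_0^t\mathsf K(t-t')q(t')\,dt'=q_0(t),
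\]
then
\[
\sup_{t\le T}e^{c_1t}\|q(t)\|_{L^2}\le C\sup_{t\le T}e^{c_1t}\|q_0(t)\|_{L^2}.
\]
\end{lemma}

\begin{proof}
For $t\ge0$, the function $\mathsf c_k$ solves $\ddot{\mathsf c}_k+\dot{\mathsf c}_k+\lambda_k^2\mathsf c_k=0$ with data $(\lambda_k^{-2},0)$. Hence $d_k=-\dot{\mathsf c}_k$, which is the fluctuation-dissipation relation. We also have
\[
\mathsf c_k(t)=\int_\R\cos(\tau t)f_k(\tau)\,d\tau,\qquad f_k(\tau)=\frac1{\pi\big((\lambda_k^2-\tau^2)^2+\tau^2\big)} .
\]
It follows that $\mathsf K_n=-\dot{\mathsf G}_n$, where
\[
\mathsf G_n(t)=\sum_k\mathsf c_k(t)\mathsf c_{n-k}(t)=\int_\R\cos(\tau t)\nu_n(\tau)\,d\tau,\qquad\nu_n=\sum_kf_k*f_{n-k}.
\]
Since $\|f_k\|_{L^1}+\|f_k\|_{L^\infty}\les\lambda_k^{-2}$, the function $\nu_n$ is even, integrable, continuous, and strictly positive. Moreover,
\begin{equation}\label{Kbd}
|\mathsf K_n(t)|\les e^{-2c_0t}\sum_k\lambda_{n-k}^{-1}\lambda_k^{-2}\les e^{-2c_0t}\jb n^{-\frac12}.
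\end{equation}

For $\operatorname{Re}\varsigma>0$, the Laplace transform of $\mathsf K_n$ is
\[
\widetilde{\mathsf K}_n(\varsigma)=\mathsf G_n(0)-\varsigma\,\widetilde{\mathsf G}_n(\varsigma)=\int_\R\frac{\tau^2}{\varsigma^2+\tau^2}\,\nu_n(\tau)\,d\tau .
\]
This is positive when $\varsigma$ is real, and it is not real otherwise. On the imaginary axis, $\widetilde{\mathsf K}_n(0)=\mathsf G_n(0)>0$, and $\operatorname{Im}\widetilde{\mathsf K}_n(i\tau)=-\pi\tau\nu_n(\tau)\ne0$ for $\tau\neq0$. Thus $1+\widetilde{\mathsf K}_n$ has no zero in the closed right half-plane.

By \eqref{Kbd}, there is $n_0$ such that $\int_0^\infty e^{c_0t}\sup_{|n|>n_0}|\mathsf K_n(t)|\,dt\le\frac12$. The frequencies $|n|>n_0$ are therefore handled by absorption.

For each of the remaining frequencies, $\widetilde{\mathsf K}_n$ is analytic on $\{\operatorname{Re}\varsigma\ge-c_0\}$ and tends to zero at infinity there. So there is $c_1\in(0,c_0)$ such that $1+\widetilde{\mathsf K}_n\ne0$ on $\{\operatorname{Re}\varsigma\ge-c_1\}$ for all $|n|\le n_0$. The Paley-Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS} states that a kernel $k\in L^1(\R_+)$ with $1+\widetilde k\neq0$ on the closed right half-plane has a resolvent in $L^1(\R_+)$. We apply it to $e^{c_1t}\mathsf K_n(t)$.
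\end{proof}

\subsection{Proof of Theorem \ref{THM:MF}}

By Proposition \ref{PROP:free}, $T_{\max}=\infty$. Take $M$ as in that proposition, and divide $[\frac12M^4,M^4]$ into intervals of length $M$. On one of them, say $J=[t_M-M,t_M]$, we have $\int_J\|V\|_{L^2}^2\,dt\les M^{-1}$, and hence $\int_J\|V\|_{L^2}\,dt\les1$. By \eqref{energy}, \eqref{Vbd}, and Gronwall's inequality,
\begin{equation}\label{small}
\|\vec v(t_M)\|_{L^2_\omega\H^{1/2}}\les M^2e^{-c_0M}+M^{-\frac12}\longrightarrow0 .
\end{equation}

Consider the linear equation $\L f+2\E[\Phi f]\Phi=0$ in $L^2_\omega\H^{1/2}$, starting at a time $t'$. By \eqref{Kdef} and Duhamel's formula, $q=2\E[\Phi f]$ solves the equation of Lemma \ref{LEM:Volterra}, shifted in time, with $q_0(t)=2\E[\Phi(t)S(t-t')\vec f(t')]$. Lemmas \ref{LEM:mult} and \ref{LEM:Volterra} and \eqref{energy} show that the propagator from $t'$ to $t$ has norm $\les e^{-c_1(t-t')}$.

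Let $\varrho(t)=\|\vec v(t)\|_{L^2_\omega\H^{1/2}}$. We rewrite \eqref{MFv} as
\[
\L v+2\E[\Phi v]\Phi=-\E[v^2]\Psi-Vv-2\big(\E[\Psi v]\Psi-\E[\Phi v]\Phi\big).
\]
By Lemma \ref{LEM:mult} and \eqref{prod1}, the right-hand side has $L^2_\omega H^{-\frac12}$-norm $\les(e^{-c_0t}+\varrho+\varrho^2)\varrho$. Hence $\varrho_1(t)=e^{c_1(t-t_M)}\varrho(t)$ satisfies
\[
\varrho_1(t)\les\varrho(t_M)+\int_{t_M}^t\Big(e^{-c_0t'}+e^{-c_1(t'-t_M)}(\varrho_1+\varrho_1^2)\Big)\varrho_1\,dt' .
\]
By \eqref{small} and a continuity argument, $\varrho_1$ is bounded when $M$ is large. We conclude that $\|V(t)\|_{L^2}\les e^{-c_1t}$ for all $t\ge0$.

Finally, set $c_2=c_1/2$, and regard \eqref{MFv} as a linear equation in $\H^s$. Since $V\in L^1(\R_+;L^2)$, the estimates \eqref{energy} and \eqref{Vbd} and Gronwall's inequality give, pathwise,
\[
\sup_{t\ge0}e^{c_2t}\|\vec v(t)\|_{\H^s}\le C\zeta+G,\qquad G=C\int_0^\infty e^{c_2t}\|V\Psi\|_{H^{s-1}}\,dt .
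\]
As $V\Psi$ is Gaussian, \eqref{Vbd} shows that $G$ has moments of all orders. This proves \eqref{decay} with $c=c_2$. Uniqueness follows from the local theory. \qed

\section{Stationary solutions of HLSM$_N$}

From now on, $s$ and $j$ are fixed. We write $|\cdot|$ for the $\A_NB$-norm and $|\cdot|_*$ for the $\A_N^jB$-norm at a fixed time. The space $B$ is $\H^s$ for solutions (we omit the arrows), $H^{s-1}$ for forcing terms, and $W^{-\eps,\infty}$ for stochastic terms. We also set
\[
|\bPsi|_*=|\Psi|_*+\Big(\frac1N\sum_{k=1}^N\big|(\wick{\Psi_k\Psi_l})_l\big|_*^2\Big)^{\frac12}+\|\overline\Psi\|_{W^{-\eps,\infty}},
\]
and we define $|\bPhi|_*$ and $|\bPsi-\bPhi|_*$ in the same way.

By \eqref{prod2} and the Cauchy-Schwarz inequality in $k$, the parts of $\NN(f;\bPsi)$ that are linear, quadratic, and cubic in $f$ are bounded multilinear maps, for both $|\cdot|$ and $|\cdot|_*$. Their norms are $\les|\bPsi|_*$, $|\bPsi|_*$, and $1$, respectively. The first two depend linearly on $\bPsi$. We use these facts without further comment.

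\subsection{Gibbs dynamics}

The following bound is Nelson's argument \cite{Nelson}, with constants uniform in $N$. This uniformity was already exploited in \cite{DS}.

\begin{lemma}\label{LEM:Nelson}
The density $d\rho_N/d\mu_1^{\otimes N}$ is bounded in $L^2(\mu_1^{\otimes N})$, uniformly in $N$.
\end{lemma}

\begin{proof}
Let $R_{N,M}$ be the truncation of $R_N$ at frequency $M$. Then
\[
R_{N,M}=\frac1{4N}\int_{\T^2}\Big(\sum_k(\P_Mu_k)^2-(N+2)\alpha_M\Big)^2dx-\frac{N+2}{2N}\alpha_M^2\ge-\frac32\alpha_M^2 .
\]
The terms of $R_N-R_{N,M}$ that correspond to different unordered pairs $\{k,l\}$ are orthogonal. Hence $\|R_N-R_{N,M}\|_{L^q}\les q^2M^{-\vartheta}$ for some $\vartheta>0$, uniformly in $N$. Given a large $\lambda$, choose $M$ maximal with $\frac32\alpha_M^2\le\lambda-1$. Then
\[
\mu_1^{\otimes N}(R_N<-\lambda)\le\mu_1^{\otimes N}(|R_N-R_{N,M}|>1)\les\exp\big(-e^{c\sqrt\lambda}\big).
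\]
Thus $e^{-R_N}$ is bounded in $L^2$. Finally, $Z_N\ge1$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:Gibbs}]
Let $u^G=\Phi+v^G$ and $\sigma<1$. By the binomial formula for Hermite polynomials and \eqref{prod2}, for each fixed $t$ we have, in probability,
\[
\NN_l(v^G;\bPhi)(t)=\lim_{M\to\infty}\frac1N\sum_{k=1}^N\wick{(\P_Mu^G_k)^2\,\P_Mu^G_l}(t).
\]
The right-hand side is a fixed function of $u^G(t)$, which has law $\rho_N$. Under $\mu_1^{\otimes N}$, the same function has the law of $\NN^0_l(\bPhi)(t)$. Lemmas \ref{LEM:Wick}\,(ii) and \ref{LEM:Nelson} and the Cauchy-Schwarz inequality therefore give
\begin{equation}\label{NGbd}
\sup_{t\ge0}\|\NN_l(v^G;\bPhi)(t)\|_{L^q_\omega H^{\sigma-1}}\les q^{\frac32}N^{-\frac12},\qquad q\ge2 .
\end{equation}
Write $v^G=S(t)(v^{(0)}_N,0)+v'$. By \eqref{energy},
\begin{equation}\label{vprime}
\sup_{t\ge0}\big\|\vec v^{\,\prime}_l\big\|_{L^q_\omega C([t,t+1];\H^\sigma)}\les q^{\frac32}N^{-\frac12}.
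\end{equation}
The free part has size $\les e^{-c_0t}N^{-\frac12}$ in $L^2(\Omega)$.
\end{proof}

\begin{proposition}\label{PROP:stat}
On an extension of the probability space, there is a solution $\pi=\pi_N$ of $\L\pi=-\NN(\pi;\bPhi)$, continuous in $\H^s$, such that $(\bPhi,\vec\pi)$ is a stationary process and
\begin{equation}\label{pibd}
\big\|\tn{\vec\pi}_t\big\|_{L^q(\Omega)}\les q^{\frac32}N^{-\frac12}\qquad\text{for all }t\ge0\text{ and }q\ge2 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $N$ and $\sigma\in(s,1)$. Consider the laws of the shifted processes $(\bPhi,\vec v^{\,G})(\tau+\cdot)$ on the space of continuous paths, with the topology of locally uniform convergence in $W^{-\eps,\infty}$ and $\H^s$.

The first marginal does not depend on $\tau$. By \eqref{NGbd} and \eqref{vprime}, $\vec v^{\,\prime}$ is bounded in $C_t\H^\sigma$, and its time derivative is bounded in $L^2_t\H^{\sigma-1}$. These bounds hold in mean square, uniformly over unit intervals. The free part of $v^G$ tends to zero. By the Arzel\`a-Ascoli theorem, the averages of these laws over $\tau\in[0,T]$ have a weak limit point as $T\to\infty$.

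The limit is shift invariant, and its first marginal is the law of $\bPhi$. It is carried by solutions of the equation, since these form a closed set by \eqref{prod2}. It satisfies \eqref{pibd} by \eqref{vprime} and Fatou's lemma. We obtain $\vec\pi$ by sampling from the conditional law of the second coordinate given $\bPhi$.
\end{proof}

All arguments involving $\pi$ are pathwise, so we do not need it to be adapted.

\subsection{Linear stability for large $N$}

Let $\M(t)\colon\A_NH^s\to\A_NH^{s-1}$ be the derivative of $f\mapsto\NN(f;\bPhi(t))$ at $\pi(t)$. Let $\U(t,t')$ be the propagator of $\L f+\M f=0$ on $\A_N\H^s$. Lemma \ref{LEM:Wick} and \eqref{pibd} show that the moments of $\|\M(t)\|$ are bounded uniformly in $N$. By \eqref{energy},
\begin{equation}\label{crude}
\log\|\U(t,t')\|\le C_0+C_0\int_{t'}^t\|\M(\tau)\|\,d\tau
\end{equation}
for some $C_0\ge1$.

\begin{lemma}\label{LEM:contract}
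There is $T_*=T_*(m,s)>0$ such that $\PP\big(\|\U(T_*,0)\|>\frac12\big)\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $\Phi_{k,M}=\P_M\Phi_k$. Define $\B(t)\colon L^2\to\A_NH^{s-1}$ by $\B(t)q=(q\,\Phi_{k,M}(t))_k$. Its adjoint is $\B^*f=\frac1N\sum_k\Phi_{k,M}f_k$, acting on $\A_NH^{1-s}\supset\A_NH^s$. Set $\Q=2\B\B^*$.

The operator $\M-\Q$ is the sum of the following four parts:
\begin{itemize}
\item the terms containing $\pi$;
\item multiplication by $\overline\Phi$;
\item multiplication by $-2\alpha_M/N$;
\item the operator with kernel $\frac2N\big(\wick{\Phi_k\Phi_l}-\wick{\Phi_{k,M}\Phi_{l,M}}\big)$.
\end{itemize}
Hence, for each $T_*$,
\[
\lim_{M\to\infty}\limsup_{N\to\infty}\E\int_0^{T_*}\|\M-\Q\|\,dt=0 .
\]
Let $\U_M$ be the propagator of $\L f+\Q f=0$. By Duhamel's formula and Gronwall's inequality,
\[
\|\U(T_*,0)-\U_M(T_*,0)\|\les\exp\Big(C\int_0^{T_*}\big(\|\M\|+\|\M-\Q\|\big)dt\Big)\int_0^{T_*}\|\M-\Q\|\,dt .
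\]
It is thus enough to find $T_*$ such that $\PP\big(\|\U_M(T_*,0)\|\le\frac14\big)\to1$ for every sufficiently large fixed $M$.

Let $\L f+\Q f=0$ and $q=2\B^*f$. Then $f=S(t)\vec f(0)-\I(\B q)$, and
\begin{equation}\label{VoltN}
q(t)+2\int_0^t\B(t)^*D(t-t')\B(t')q(t')\,dt'=2\B(t)^*S(t)\vec f(0).
\end{equation}
The operators $\B(t)^*D(t-t')\B(t')$ and $\B(t)^*\Lambda^{2s-2}\B(t)$ are finite linear combinations of deterministic bounded operators on $L^2$. The coefficients are
\[
\frac1N\sum_{k=1}^N\widehat\Phi_k(t,n)\,\widehat\Phi_k(t',n'),\qquad|n|,|n'|\le M,
\]
with $t'=t$ for the second operator. By the law of large numbers in $C([0,T_*]^2)$, both operators converge almost surely to their expectations, in operator norm and uniformly in time.

For the second operator, Lemma \ref{LEM:mult} now shows that $\sup_{t\le T_*}\|\B(t)\|\le C$ with probability tending to $1$, where $C$ does not depend on $M$ or $T_*$. For the first, twice its expectation differs from $\mathsf K(t-t')$ by an operator of norm
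\[
\les\sup_n\sum_{|k|>M}\lambda_{n-k}^{-1}\lambda_k^{-2}\les M^{-\frac12}.
\]

Given $T_*$, take $M$ large and then $N$ large. In \eqref{VoltN} we may then replace the kernel by $\mathsf K$, apply Lemma \ref{LEM:Volterra}, and absorb the error. With probability tending to $1$, this gives $\|q(t)\|_{L^2}\les e^{-c_1t}|f(0)|$ on $[0,T_*]$. By \eqref{energy}, $|f(T_*)|\le C_2e^{-c_1T_*}|f(0)|$, where $C_2$ is independent of $M$ and $T_*$. We choose $T_*$ with $C_2e^{-c_1T_*}\le\frac14$.
\end{proof}

We use the maximal ergodic inequality \cite[Chapter 1]{Krengel} in the following form. If $(X_k)$ is a nonnegative stationary sequence, not necessarily ergodic, then
\begin{equation}\label{maximal}
\PP\Big(\sum_{k=0}^nX_k>\eta(n+1)\text{ for some }n\ge0\Big)\le\frac{\E[X_0]}\eta,\qquad\eta>0 .
\end{equation}

\begin{proposition}\label{PROP:cocycle}
If $0<c\le\frac{\log2}{4T_*}$, then
\[
K_N=\sup_{0\le t'\le t}e^{2c(t-t')-ct'}\|\U(t,t')\|=O_p(1).
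\]
\end{proposition}

\begin{proof}
Let $J_n=[nT_*,(n+1)T_*]$ and $\ell_n=C_0+C_0\int_{J_n}\|\M\|\,dt$. Let $\chi_n$ be the indicator of the event $\|\U((n+1)T_*,nT_*)\|>\frac12$. The sequence $(\ell_n,\chi_n)$ is stationary, and $\E[\ell_0^2]\les1$. By Lemma \ref{LEM:contract}, $\E[\chi_0\ell_0]\to0$.

Set $\eta=cT_*/3$. By \eqref{maximal}, with probability tending to $1$,
\[
2\sum_{k\le n}\chi_k\ell_k\le\eta(n+1)\qquad\text{for all }n .
\]
By Chebyshev's inequality and a union bound, $\ell_*=\sup_n(\ell_n-\eta n)=O_p(1)$. For $t'\in J_{n'}$ and $t\in J_n$ with $t'\le t$ and $n'\le n$, we obtain from \eqref{crude}
\begin{align*}
\log\|\U(t,t')\|&\le\ell_{n'}+\ell_n-(n-n'-1)\log2+2\sum_{k\le n}\chi_k\ell_k\\
&\le2\ell_*+C+cT_*n-4cT_*(n-n').
\end{align*}
This implies the claim.
\end{proof}

\section{Mean-field limit of HLSM$_N$}

We fix $c=\min\big(\frac{c_2}4,\frac{\log2}{4T_*}\big)$, where $c_2<c_0$ is the decay rate in \eqref{decay}. Let $v=(v_k)_{k\le N}$ consist of the solutions of \eqref{MFv}, and set $\hat\zeta_k=C\zeta_k+G_k$ as in \eqref{decay}. Then $|v(t)|_*\le e^{-c_2t}|\hat\zeta|_*$ and $|\hat\zeta|_*=O_p(1)$. Define
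\[
B(t)=1+|\bPsi|_*+|\bPhi|_*+|v|_*+|\pi|_*,\qquad\delta(t)=|\bPsi-\bPhi|_*+|v|_* .
\]
We factor out a power of $1+|\hat\zeta|_*$, take expectations, and use Lemma \ref{LEM:Wick} and \eqref{pibd}. For every $\eta>0$ this gives
\begin{equation}\label{Bbd}
\int_0^\infty\big(e^{-\eta t}+e^{3ct}\delta\big)B^2\,dt=O_p(1),\qquad\int_0^\infty e^{3ct}\delta\,|\pi|_*B^2\,dt=O_p(N^{-\frac12}).
\end{equation}

\subsection{Law of large numbers}

Our approximate solution is $v+\pi$. Its residual is
\[
\RR=\L(v+\pi)+\NN(v+\pi;\bPsi).
\]
Given $1\le A\le N^{\frac12}$, which may depend on $N$, set
\[
\omega_N=N^{-\frac12}\big(1+\E[\zeta_1^4\ind_{\zeta_1\le A}]\big)^{\frac12}+\E[\zeta_1^2\ind_{\zeta_1>A}].
\]
If $\zeta_1\in L^p$ with $2<p\le4$, the choice $A=N^{\frac1p}$ gives $\omega_N\les N^{\frac2p-1}$. Under (H) alone, the choice $A=N^{\frac14}$ gives $\omega_N\to0$.

\begin{lemma}\label{LEM:LLN}
We have $\int_0^\infty e^{3ct}|\RR|_*\,dt=O_p(\omega_N)$.
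\end{lemma}

\begin{proof}
Write $\RR=\RR'+\RR''$, where $\RR'=\NN(v;\bPsi)-\NN^0(\bPsi)-Vu$ and
\[
\RR''=\big[\NN(v+\pi;\bPsi)-\NN(v;\bPsi)-\NN(\pi;\bPsi)+\NN^0(\bPsi)\big]+\big[\NN(\pi;\bPsi)-\NN(\pi;\bPhi)\big].
\]
Each term in the first bracket contains both $v$ and $\pi$. Hence
\[
|\RR''|_*\les\delta\,|\pi|_*B^2+|\NN^0(\bPsi)-\NN^0(\bPhi)|_* .
\]
By \eqref{Bbd} and Lemma \ref{LEM:Wick}\,(ii), $\RR''$ contributes $O_p(N^{-\frac12})$.

The remaining part is
\begin{equation}\label{Rprime}
\begin{split}
\RR'_l={}&\overline\Psi v_l+\frac2N\sum_k\big(\Psi_kv_k-\E[\Psi_kv_k]\big)v_l+\frac2N\sum_k\big(\wick{\Psi_k\Psi_l}v_k-\E[\Psi_kv_k]\Psi_l\big)\\
&+\frac1N\sum_k\big(v_k^2-\E[v_k^2]\big)u_l .
\end{split}
\end{equation}
Its first term contributes $O_p(N^{-\frac12})$ by Lemma \ref{LEM:Wick}\,(ii).

Conditionally on $(\vec u_l(0),\xi_l)$, the summands with $k\ne l$ in each of the three sums are independent and centered. They are therefore orthogonal in $L^2(\Omega;H^{s-1})$. When we bound moments below, we use \eqref{prod2}, \eqref{decay}, and the independence of the $\zeta_k$ from the noises. Because of this independence, factors of $G_k$ and of Wick products cost no integrability of $\zeta_k$.

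In the first two sums, each summand with $k\ne l$ has $L^2(\Omega;H^{s-1})$-norm $\les e^{-c_2t}$. The off-diagonal parts thus have $L^2(\Omega;|\cdot|_*)$-norm $\les N^{-\frac12}e^{-c_2t}$. Each summand with $k=l$ has $L^1(\Omega;H^{s-1})$-norm $\les e^{-c_2t}$. Since
\[
|f|_*\le\|f_j\|+N^{-\frac12}\sum_l\|f_l\|,
\]
the diagonal parts have $L^1(\Omega;|\cdot|_*)$-norm $\les N^{-\frac12}e^{-c_2t}$. So these two sums contribute $O_p(N^{-\frac12})$.

In the last sum of \eqref{Rprime}, we split $v_k^2=v_k^2\ind_{\zeta_k\le A}+v_k^2\ind_{\zeta_k>A}$ and center each piece separately. For the first piece, orthogonality bounds the $L^2(\Omega;|\cdot|_*)$-norm by a constant times
\[
e^{-2c_2t}\Big(N^{-\frac12}\big(1+\E[\zeta_1^4\ind_{\zeta_1\le A}]\big)^{\frac12}+N^{-1}\big(1+\E[\zeta_1^6\ind_{\zeta_1\le A}]\big)^{\frac12}\Big),
\]
where the second term comes from $k=l$. Since $A\le N^{\frac12}$, this is $\les e^{-2c_2t}\omega_N$.

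For the second piece, the $|\cdot|_*$-norm is pathwise bounded by a constant times
\[
e^{-2c_2t}B(t)\Big(\frac1N\sum_k\hat\zeta_k^2\ind_{\zeta_k>A}+\E[\hat\zeta_1^2\ind_{\zeta_1>A}]\Big).
\]
The expression in parentheses has expectation $\les\E[\zeta_1^2\ind_{\zeta_1>A}]\le\omega_N$. We conclude with \eqref{Bbd}.
\end{proof}

\subsection{Proof of Theorem \ref{THM:main}}

We prove the following more precise statement.

\begin{proposition}\label{PROP:main}
Suppose that $r_N\to0$, $\omega_N\les r_N$, and $\eps_N=O_p(r_N)$. Then $u_N$ is global with probability tending to $1$, and
\[
\sup_{t\ge0}e^{\frac c2t}\,\tn{\vec u_N-\vec u-\vec\pi}_t=O_p(r_N).
\]
\end{proposition}

\begin{proof}
Set $a=v+\pi$ and $e=v_N-a$. Then $|e(0)|_*=O_p(r_N)$ and
\begin{equation}\label{eeq}
\L e=-\big(\NN(a+e;\bPsi)-\NN(a;\bPsi)\big)-\RR .
\end{equation}

\noindent$\bullet$ \textbf{Step 1: The averaged norm.} As long as $|e|\le1$, multilinearity gives
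\[
\big|\NN(a+e;\bPsi)-\NN(a;\bPsi)-\M e\big|\les B\,(\delta+|e|)\,|e| .
\]
Let $f(t)=e^{2ct}|e(t)|$. As long as $f\le1$, Duhamel's formula for $\U$ and Proposition \ref{PROP:cocycle} give
\[
f(t)\le K_N\Big(f(0)+\int_0^\infty e^{3ct'}|\RR|\,dt'\Big)+CK_N\int_0^t\big(e^{ct'}\delta+e^{-ct'}\big)Bf\,dt' .
\]
By Gronwall's inequality, \eqref{Bbd}, and Lemma \ref{LEM:LLN}, $f$ is then bounded by a random constant that is $O_p(r_N)$. With probability tending to $1$, this constant is less than $1$. On that event, a continuity argument shows that $v_N$ is global, and
\begin{equation}\label{step1}
\sup_{t\ge0}e^{2ct}|e(t)|=O_p(r_N).
\end{equation}
We work on this event from now on.

\medskip
\noindent$\bullet$ \textbf{Step 2: The fixed component.} The $j$th component of the difference in \eqref{eeq} equals
\begin{align*}
&\Big(\overline\Psi+\frac1N\sum_k\big(v_{N,k}^2+2\Psi_kv_{N,k}\big)\Big)e_j\\
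&\qquad+\frac1N\sum_k\Big(e_k(2a_k+e_k)(a_j+\Psi_j)+2\Psi_ke_ka_j+2\wick{\Psi_k\Psi_j}e_k\Big).
\end{align*}
Its $H^{s-1}$-norm is therefore
\[
\les\big(\mathsf p+B(\delta+|e|)\big)\|e_j\|_{H^s}+B^2|e|,\qquad\mathsf p=\|\overline\Phi\|_{W^{-\eps,\infty}}+|\pi|\,(|\Phi|+|\pi|).
\]
The process $\mathsf p$ is stationary, with $\E[\mathsf p]\les N^{-\frac12}$. Since $\frac32c<c_0$, \eqref{energy} and Gronwall's inequality yield
\begin{align*}
e^{\frac32ct}\|\vec e_j(t)\|_{\H^s}\les{}&\Big(|e(0)|_*+\int_0^\infty e^{\frac32ct'}\big(B^2|e|+|\RR|_*\big)dt'\Big)\\
&\times\exp\Big(C\int_0^t\mathsf p\,dt'+C\int_0^\infty B(\delta+|e|)\,dt'\Big).
\end{align*}
By \eqref{maximal}, with probability tending to $1$ we have $C\int_0^t\mathsf p\,dt'\le\frac c2(1+t)$ for all $t$. Together with \eqref{Bbd}, \eqref{step1}, and Lemma \ref{LEM:LLN}, this gives
\[
\sup_{t\ge0}e^{ct}|e(t)|_*=O_p(r_N).
\]

\medskip
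\noindent$\bullet$ \textbf{Step 3: Conclusion.} When $|e|_*\le1$, the estimate \eqref{energy}, the equation \eqref{eeq}, and Minkowski's inequality give
\[
\tn{\vec e\,}_t\les|e(t)|_*+\int_t^{t+1}\big(B^2|e|_*+|\RR|_*\big)\,dt' .
\]
We multiply by $e^{\frac c2t}$ and use Step 2, \eqref{Bbd}, and Lemma \ref{LEM:LLN} once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}]
In case (i), Proposition \ref{PROP:main} applies with $r_N=N^{\frac2p-1}$. In case (ii), it applies with any sequence $r_N\ge\omega_N$ that tends to zero slowly enough. In both cases $r_N\gtrsim N^{-\frac12}$. Hence \eqref{main1} follows from \eqref{pibd} and Chebyshev's inequality.

The bound \eqref{pibd} also implies
\[
\PP\big(N^{\frac12}\tn{\vec\pi}_n>\lambda\big)\les\exp\big(-c'\lambda^{\frac23}\big)
\]
for some $c'>0$, uniformly in $n$ and $N$. A union bound over the integers $n\ge0$ gives
\[
\sup_{t\ge0}\frac{\tn{\vec\pi}_t}{\log^{3/2}(2+t)}=O_p(N^{-\frac12}).
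\]
This proves \eqref{main2}, with $c/2$ in place of $c$.
\end{proof}

\section{Optimality of the convergence rate}

In this section we prove Theorem \ref{THM:opt}. We may take $j=1$. Choose a smooth function $\chi\colon\R\to\R$ that is positive on $(t,t+1)$ and vanishes elsewhere. For a space-time distribution $f$, let $[f]$ denote its pairing with $\chi$. Set
\[
X_k=\big[\wick{u_k^2u_1}-Vu_1\big],
\]
where $\wick{u_k^2u_1}$ is the $k$th summand in $\NN_1(v;\bPsi)$.

The difference $d=v_N-v$ satisfies
\[
\L d_1+\NN_1(v+d;\bPsi)-\NN_1(v;\bPsi)=-\frac1N\sum_{k=1}^N\big(\wick{u_k^2u_1}-Vu_1\big).
\]
We pair this with $\chi$ and integrate by parts. On the event $\tn{\vec d\,}_t\le1$, we obtain
\begin{equation}\label{low1}
\Big|\sum_{k=1}^NX_k\Big|\le N\,\Xi_N\tn{\vec d\,}_t,\qquad\Xi_N=C\int_t^{t+1}B^2\,dt'=O_p(1).
\end{equation}

Let $\G$ be the $\sigma$-field generated by $\vec u_1(0)$ and $\xi_1$. Then $X_1$ is $\G$-measurable, and $X_2,X_3,\dots$ are conditionally independent and identically distributed given $\G$. Esseen's concentration inequality \cite[Theorem 3.1]{Es} gives, for $\lambda>0$ and $N\ge2$,
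\begin{equation}\label{low2}
\PP\Big(\Big|\sum_{k=1}^NX_k\Big|\le\lambda\ \Big|\ \G\Big)\les\Big(N\,\E\Big[\min\Big(\frac{(X_2-X_3)^2}{\lambda^2},1\Big)\ \Big|\ \G\Big]\Big)^{-\frac12}.
\end{equation}
We take $\lambda=K\ell N^{\frac12}$ and use \eqref{low1} and Fatou's lemma. For all $K,\ell>0$,
\begin{equation}\label{low3}
\begin{split}
\limsup_{N\to\infty}\PP\big(\tn{\vec d\,}_t\le\ell N^{-\frac12}\big)\le{}&\limsup_{N\to\infty}\PP(\Xi_N>K)\\
&+\E\Big[\min\Big(1,\frac{CK\ell}{\Var(X_2\,|\,\G)^{1/2}}\Big)\Big],
\end{split}
\end{equation}
where the conditional variance may be infinite.

\begin{proof}[Proof of Theorem \ref{THM:opt}]
(i) By \eqref{low3}, it suffices to show that $\Var(X_2\,|\,\G)>0$ almost surely. Apply Lemma \ref{LEM:lin}\,(ii) on $[0,t+1]$ with $\psi(t',x)=(t')^2$, and let $\mathfrak g_k$ be the resulting Gaussian variable for the noise $\xi_k$.

Recall that $u_k=h_k+y_k$, where $h_k$ is independent of $\xi_k$ and the pair $(y_k,\mathfrak g_k)$ is jointly Gaussian. Wick's formula gives
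\[
\E\big[(\P_Mu_2)^2(\mathfrak g_2^2-\E\mathfrak g_2^2)\big]=2\psi^2 .
\]
The variable $X_2$ is the limit of its frequency truncations. By \eqref{prod2} and \eqref{decay}, this convergence holds in $L^1(\Omega)$, also after multiplication by $\mathfrak g_2^2$. Therefore
\[
\E\big[X_2\,(\mathfrak g_2^2-\E\mathfrak g_2^2)\ \big|\ \G\big]=2[\psi^2u_1]=2[\psi^2h_1]+2[\psi^2y_1].
\]
The Gaussian variable $[\psi^2y_1]$ is independent of $h_1$. It is nondegenerate, because its covariance with $\mathfrak g_1$ is $[\psi^3]>0$. The conditional expectation above is thus nonzero almost surely, so the conditional law of $X_2$ is almost surely not a point mass.

\smallskip
(ii) Now $h_k=\eta_k\mathsf h$, where $\mathsf h$ is the deterministic solution of $(\L+V)\mathsf h=0$ with data $(1,0)$. By backward uniqueness, $\mathsf h$ does not vanish identically on any time interval. We have
\[
X_2=[\mathsf h^2u_1]\,\eta_2^2+b_1\eta_2+b_0,
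\]
where $b_0$ and $b_1$ depend only on $\G$ and $\xi_2$. The covariance of $[\mathsf h^2y_1]$ with $\mathfrak g_1$ is $[\mathsf h^2\psi]>0$. As in (i), it follows that $[\mathsf h^2u_1]\ne0$ almost surely.

If $\E[\eta_2^4]=\infty$, then $\Var(X_2\,|\,\G)=\infty$ almost surely. The last term in \eqref{low3} then vanishes for every $K$ and $\ell$. Letting $K\to\infty$ proves the first claim.

Suppose finally that $\PP(|\eta_2|>\lambda)=\lambda^{-q}$. The variable $\eta_2$ is independent of $(\G,b_0,b_1,X_3)$. Restricting to an event on which $b_0$, $b_1$, and $X_3$ are bounded, we find that
\[
\liminf_{\lambda\to\infty}\lambda^{\frac q2}\,\PP\big(|X_2-X_3|>\lambda\ \big|\ \G\big)>0\qquad\text{almost surely}.
\]
Take $\lambda=K\ell N^{\frac2q}$ in \eqref{low2}. The limit superior of its right-hand side is then at most $C(K\ell)^{\frac q4}$, where $C$ is $\G$-measurable and almost surely finite. We conclude as before by \eqref{low1}, letting first $\ell\to0$ and then $K\to\infty$.
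\end{proof}

\end{document}
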